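\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof for the Density of Fan-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a fan-planar drawing, all edges that cross a given edge share an endpoint, and together with the given edge they enclose neither of its ends. A theorem of Kaufmann and Ueckerdt says that a simple fan-planar drawing on $n\geq 3$ vertices has at most $5n-10$ edges, and that this is tight for $n\geq 20$.

We give a short proof that needs no induction, no discharging and no count of the crossings. We shorten the $m$ edges so that all crossings disappear, and put a pebble on either side of both ends of each shortened edge. Every face with connected boundary then contains at least five of the $4m$ pebbles. By Euler's formula there are at least $m-n+2$ such faces, and the bound follows.
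\end{abstract}

\section{Introduction}

The bound of $3n-6$ edges for planar graphs follows from Euler's formula and the fact that no face is too small. For drawings with crossings one usually applies Euler's formula to the planarization, in which every crossing becomes a vertex. The planarization does have small faces, and the main work is to compensate for them. We show that for fan-planar drawings this work can be avoided: each of them contains a plane graph for which the classical argument goes through.

All drawings in this paper are \emph{simple}. That is, the vertices are distinct points of the plane, the edges are Jordan arcs that pass through no vertex, and two edges share at most one point, which is a common endpoint or a proper crossing. In particular there are no loops or parallel edges. If two adjacent edges cross an edge $e$, then the three arcs between the two crossings and the common endpoint form a simple closed curve, which we call a \emph{triangle}. A drawing is \emph{fan-planar}~\cite{KU} if it contains none of the following.
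\begin{description}[itemsep=0pt]
 \item[Configuration I.] Two independent edges cross an edge $e$.
 \item[Configuration II.] Two adjacent edges cross an edge $e$, and the triangle encloses exactly one endpoint of $e$.
 \item[Configuration III.] Two adjacent edges cross an edge $e$, and the triangle encloses both endpoints of $e$.
\end{description}
A graph is fan-planar if it has such a drawing.

\paragraph{Related work.}
Kaufmann and Ueckerdt~\cite{KU} introduced fan-planar graphs together with the bound $5n-10$. They fix an extremal drawing and analyze the faces formed by its uncrossed edges. Configuration~III was added to the definition after Klemz \textit{et al.}~\cite{KKRS} found a gap in the first version, and a further flaw is reported in~\cite{DF}. Brandenburg~\cite{Br} and Cheong \textit{et al.}~\cite{CFKPS} gave reductions by which allowing configurations~II and~III does not increase the maximum number of edges.

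Two later proofs work with the planarization. Ackerman and Keszegh~\cite{AK} use several rounds of discharging and forbid only configuration~I. The simplest proof known to us is due to Kaufmann, Klemz, Knorr, Reddy, Schr\"oder and Ueckerdt~\cite[Section~5]{DF}, and it applies whenever the edges crossing any one edge form a star. Their Density Formula reduces the bound, for connected drawings, to finding an injection from the smallest cells to the crossings. For the quadrilateral cells, they orient the bounding segments, show that the orientation is consistent, and exclude cyclic orientations by a planarity argument. The triangular cells are matched to crossings by a separate lemma. Finally they show that the two assignments do not collide.

\paragraph{Our results and more related work.}
We give a new and self-contained proof of the theorem of Kaufmann and Ueckerdt.

\begin{theorem}\label{thm:main}
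 A graph with $n\geq 3$ vertices and a simple fan-planar drawing has at most $5n-10$ edges. For every $n\geq 20$ this number is attained.
\end{theorem}

We direct every edge so that the common endpoint of the edges crossing it lies to its left. This defines a right of way at each crossing, which we use to shorten the edges until none of them cross. The resulting plane graph has no small faces. Hence nothing has to be charged or matched, and disconnected drawings need no separate treatment. The upper bound does not use the absence of configuration~III.

\paragraph{Remark.}
Several ingredients are taken from earlier work. The description of fan-planarity by the sides of an edge, which underlies Lemma~\ref{lem:direct}, is standard, see e.g.~\cite{KKRS}. Our number of pebbles in a face corresponds to the size of a cell in~\cite{KU,DF} and, up to an additive constant, to the charge used by Ackerman and Tardos~\cite{AT}. Cyclically directed quadrilaterals are also excluded in~\cite{DF}, for a different orientation. Arcs that stop when they run into each other are familiar from the motorcycle graphs of Eppstein and Erickson~\cite{EE}. What is new, to our knowledge, is the rule for shortening the edges and the fact that it leaves no small face.

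\section{Examples of Fan-Planar Graphs with $5n-10$ Edges}\label{sec:examples}

We use the construction with $2$-hops and spokes from~\cite{KU}, whose smallest instance goes back to Pach and T\'oth~\cite{PT}. We apply it to an explicit family of planar graphs in order to reach every $n\geq 20$.

\begin{proposition}\label{prop:tight}
 For every $n\geq 20$ there is a simple fan-planar drawing with $n$ vertices and $5n-10$ edges.
\end{proposition}

\begin{proof}
 For $k\geq 5$ let $B_k$ be the graph on the sphere that consists of three nested cycles $a_1\ldots a_k$, $b_1c_1\ldots b_kc_k$ and $d_1\ldots d_k$ and all edges $a_ib_i$ and $c_id_i$. It has $4k$ vertices and $6k$ edges. Its faces are two $k$-gons and the $2k$ pentagons $a_ib_ic_ib_{i+1}a_{i+1}$ and $d_ic_ib_{i+1}c_{i+1}d_{i+1}$, with cyclic indices. Any two faces are disjoint or meet in exactly one edge.

 Identify each face with a regular polygon $v_1\ldots v_s$, and draw the $s$ \emph{$2$-hops} $v_{i-1}v_{i+1}$ as straight segments. This gives $18k$ edges in total. To \emph{fill} a face means to add its center as a new vertex, joined to $v_1,\ldots,v_s$ by straight \emph{spokes}.

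 Whichever faces are filled, the drawing is simple, because $s\geq 5$ and two non-consecutive vertices of a face lie on no other common face. The edges of $B_k$ are uncrossed, and each spoke is crossed once. The $2$-hop $v_{i-1}v_{i+1}$ is crossed only by edges at $v_i$. With any two of them it bounds a triangular region of the polygon that has no vertex in its interior and meets $B_k$ only in $v_i$. Project the sphere to the plane from a point outside the drawing and outside all these regions, for instance a point close to the middle of an edge of $B_k$. Then no triangle encloses a vertex, so the drawing is fan-planar.

 For $n\in\{20,21\}$ take $k=5$ and fill $n-20$ faces, which gives $90+5(n-20)=5n-10$ edges. For $n\geq 22$ write $n=4k+2+j$ with $k\geq 5$ and $0\leq j\leq 3$, and fill the two $k$-gons and $j$ further faces. This gives $n$ vertices and $20k+5j=5n-10$ edges.
\end{proof}

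\section{The $5n-10$ Upper Bound by Shortening Edges}\label{sec:upper}

Fix a simple drawing $G$ with $n\geq 3$ vertices and $m$ edges that contains neither configuration~I nor~II. Two edges that cross a third one are adjacent, and so they do not cross each other. Thus \emph{no three edges cross pairwise}. In particular, every crossing lies on exactly two edges.

\subsection{Notation and the construction of the stubs}

Suppose that an edge $f$ crosses a directed edge $e$. The crossing cuts $f$ into two halves, one leaving $e$ to the left and one to the right. We call the vertices at which these halves end the \emph{left} and the \emph{right endpoint of $f$ at $e$}.

\begin{lemma}\label{lem:direct}
 Every edge $e$ can be directed so that all edges crossing $e$ have the same left endpoint at $e$.
\end{lemma}

\begin{proof}
 Direct $e$ arbitrarily. Suppose that some vertex is the left endpoint of one crossing edge and the right endpoint of another. Then the two remaining pieces of $e$ leave the resulting triangle to different sides, and by simplicity they do not meet it again. This is configuration~II. Hence the edges crossing $e$, if any, form a bipartite graph between left and right endpoints. It has no two independent edges, so it is a star. Reversing $e$ if necessary, its center is a left endpoint.
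\end{proof}

We direct every edge in this way, from its \emph{tail} to its \emph{head}. If $f$ crosses $e$ from right to left, that is, if the left endpoint of $f$ at $e$ is its head, we say that $f$ \emph{yields} to $e$. At every crossing, exactly one of the two edges yields.

A \emph{stub} of an edge is the part from its tail to one of its crossings, or else the entire edge. We choose one stub of each edge such that
\begin{enumerate}[label=(\roman*)]
 \item\label{it:disjoint} no two stubs have a common interior point, and
 \item\label{it:yield} every stub that is not the entire edge contains, possibly as its last point, a crossing at which its edge yields.
\end{enumerate}
This is possible: stop every edge at the first crossing where it yields, or at its head if there is none. Among the finitely many choices satisfying~\ref{it:disjoint} and~\ref{it:yield}, fix one that is maximal under inclusion. If a stub now ends at a crossing, then this point is interior to the stub of the other edge. Indeed, otherwise we could prolong the first stub to its next crossing or its head. We call such a point a \emph{junction}. See Figure~\ref{fig:stubs}(a).

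The stubs form a plane graph $H$, whose nodes are the $n$ vertices of $G$ and the junctions. Every junction has degree $3$. We reserve the words \emph{vertex} and \emph{edge} for those of $G$.

\begin{figure}[htb]
 \centering
 \begin{tikzpicture}[>=stealth,stub/.style={very thick,->},rest/.style={densely dotted,thick}]
  \begin{scope}[shift={(0,0.7)}]
   \foreach \a in {0,72,144,216,288}{
    \begin{scope}[rotate=\a]
     \draw[very thick] (90:1.7) -- (18:1.7);
     \draw[stub] (162:1.7) -- (54:0.649);
     \draw[rest] (54:0.649) -- (18:1.7);
     \fill (90:1.7) circle (2.5pt);
    \end{scope}
   }
  \end{scope}
  \node at (0,-1.2) {(a)};
  \begin{scope}[shift={(3.6,0)}]
   \fill[black!12] (0,0) rectangle (1.4,1.4);
   \draw[stub] (-0.6,0) -- (1.4,0);     \draw[rest] (1.4,0) -- (2,0);
   \draw[stub] (1.4,-0.6) -- (1.4,1.4); \draw[rest] (1.4,1.4) -- (1.4,2);
   \draw[stub] (2,1.4) -- (0,1.4);      \draw[rest] (0,1.4) -- (-0.6,1.4);
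   \draw[stub] (0,2) -- (0,0);          \draw[rest] (0,0) -- (0,-0.6);
   \node at (0.7,0.7) {$c$};
   \node[below] at (0.7,0) {$e$};
   \node[right] at (1.4,0.7) {$f$};
   \node[above] at (0.7,1.4) {$e'$};
   \node[left] at (0,0.7) {$f'$};
   \node at (0.7,-1.2) {(b)};
  \end{scope}
  \begin{scope}[shift={(8.8,0)}]
   \fill[black!12] (0,2.2) -- (-1,0) -- (1,0) -- cycle;
   \draw[stub] (-1.7,0) -- (1,0);   \draw[rest] (1,0) -- (1.7,0);
   \draw[stub] (0,2.2) -- (-1,0);   \draw[rest] (-1,0) -- (-1.25,-0.55);
   \draw[very thick] (0,2.2) -- (1.25,-0.55);
   \draw[rest,->] (0,0.85) -- (-1.5,0.85);
   \fill (0,2.2) circle (2.5pt);
   \fill (0,0.85) circle (2.5pt);
   \node[above] at (0,2.25) {$u$};
   \node[below] at (0,0) {$e$};
   \node[left] at (-0.3,1.6) {$f$};
   \node[right] at (0.3,1.6) {$f'$};
   \node[left] at (-1.5,0.85) {$g$};
   \node at (0.3,0.35) {$c$};
   \node at (0,-1.2) {(c)};
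  \end{scope}
 \end{tikzpicture}
 \caption{(a) The stubs (solid) of a pentagon with its $2$-hops. Each of the six inner faces receives five pebbles. (b),~(c) Cases~2 and~3 in the proof of Lemma~\ref{lem:five}.}
 \label{fig:stubs}
\end{figure}

\subsection{Counting the Pebbles}

At both ends of every stub we put one \emph{pebble} immediately to its left and one immediately to its right, $4m$ pebbles in total. Every angle of $H$ at a vertex then contains two pebbles. At a junction, the two angles next to the ending stub contain one pebble each, and the third angle contains none. An angle that contains a pebble is called a \emph{corner}.

The corners cut each boundary walk of a face into \emph{sides}. A side is a subarc of a single stub, so it has two distinct ends and inherits a direction. The two sides of a corner at a junction lie on two crossing edges. One of these sides is the last piece of its stub and hence is directed towards the corner.

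\begin{lemma}\label{lem:five}
 Every face $c$ of $H$ with connected boundary contains at least five pebbles.
\end{lemma}

\begin{proof}
 The boundary of $c$ is not a single vertex or a single edge, since otherwise $c$ would be the whole rest of the plane and $n\leq 2$. As no edge meets itself and no two edges meet twice, it follows that $c$ has at least three corners. So if $c$ contains at most four pebbles, we are in one of the following cases.

 \medskip\noindent
 \textit{Case 1. There are three corners, all at junctions.}
 Then three edges cross pairwise, which is impossible.

 \medskip\noindent
 \textit{Case 2. There are four corners, all at junctions.}
 Let the sides lie on the edges $e,f,e',f'$, in this order. Here $f\neq f'$, because they cross $e$ at different points. Each corner has a side directed towards it, so the four sides are directed cyclically, see Figure~\ref{fig:stubs}(b). Hence $f$ crosses one of $e,e'$ from right to left and the other from left to right. So the head and the tail of $f$ each occur as its left endpoint at $e$ or at $e'$. By Lemma~\ref{lem:direct} both are endpoints of $f'$, contradicting simplicity.

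 \medskip\noindent
 \textit{Case 3. There is one corner at a vertex $u$, and there are two at junctions.}
 Let the sides at $u$ lie on $f$ and $f'$, and the third side on $e$, see Figure~\ref{fig:stubs}(c). Again $f\neq f'$. The three sides form a triangle, and $c$ is one of the two regions bounded by it. The stub of $e$ ends in at most one of the two junctions, so we may assume that the stub of $f$ ends in one of them. Then $u$ is the tail of $f$, and the side on $f$ is the whole stub of $f$.

 By~\ref{it:yield}, somewhere on this side $f$ yields to an edge $g$. The edge $g$ does not cross $f'$, since otherwise by Lemma~\ref{lem:direct} the head of $f$ would be a second common endpoint of $f$ and $f'$. In particular $g\neq e$. Moreover, $g$ does not cross $e$, as both cross $f$, and $g$ does not end at $u$, as it crosses $f$. Thus $g$ meets the triangle in exactly one point and crosses it there. So one endpoint of $g$ lies in $c$. This is impossible, because every vertex is a node of $H$.
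\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $H$ have $t$ junctions and $k$ connected components. Each junction subdivides exactly one stub, so $H$ has $n+t$ nodes and $m+t$ arcs between them. By Euler's formula it has $m-n+1+k$ faces. At most $k-1$ of them have a disconnected boundary, because an arc joining two boundary components of a face reduces the number of components by one and leaves all other faces unchanged. So at least $m-n+2$ faces have a connected boundary, and Lemma~\ref{lem:five} gives
 \[
  5(m-n+2)\leq 4m, \qquad\text{that is,}\qquad m\leq 5n-10.
 \]
 By Proposition~\ref{prop:tight}, equality is attained for every $n\geq 20$.
\end{proof}

\section{Discussion}

Once the edges are shortened, the bound $5n-10$ has the same proof as the bound $3n-6$. In a drawing without crossings every face with connected boundary contains at least six pebbles, and $6(m-n+2)\leq 4m$ is the planar bound. Allowing fan-crossings only lowers the six to a five.

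The count also yields the bound $5n-11$ for straight-line drawings, which was conjectured in~\cite{KU} and proved in~\cite{AK}. We may assume $m\geq 1$. At least three vertices lie on the boundary of the convex hull, and hence on the outer face of $H$. If this face has a connected boundary, it contains at least six pebbles. If not, it contains a pebble that we have not counted. In both cases $5(m-n+2)+1\leq 4m$.

Unlike the proofs in~\cite{AK,DF}, ours uses the part of the definition of fan-planarity that forbids configuration~II, namely in Lemma~\ref{lem:direct}. Can suitable stubs be chosen just as easily when only configuration~I is forbidden? One may also ask whether shortening edges gives short density proofs for other classes of drawings with forbidden crossing patterns.

\end{document}
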